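# Testing for Common Values in First-Price Auctions with Unrestricted Unobserved Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when private values can be tested against common values in first-price auctions whose bidders share information that the econometrician does not observe. The heterogeneity may have any dimension, may enter values in any way, and may drive entry. When signals are independent given this information, we show that the mean bid minus a known multiple of the Gini mean difference of the bids is unbiased for a weighted average of pivotal values. The data can be rationalized by private values if and only if this statistic is uncorrelated with an instrument for entry. The resulting $t$-test needs no smoothing and no reserve price, and it is consistent against every alternative that the data can distinguish from private values. We also characterize all weighted averages of values that remain identified. When signals may be affiliated, private values can still be refuted from prices alone, but we prove that consistent testing is impossible in general.

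## 1 Introduction

In a private value auction, a bidder would not revise her valuation if she learned what her rivals know. In a common value auction she would, and winning brings bad news. The distinction matters for the choice of auction format, for disclosure policy, and for whether more competition raises prices. It is also hard to detect. With a fixed number of bidders, the two models generate the same bids (Laffont and Vuong, 1996). Nor is it enough to see bids or revenue fall with competition, because both can fall under affiliated private values (Pinkse and Tan, 2005; Menicucci, 2009). The standard test, due to Haile, Hong and Shum (2003), therefore inverts the first-order condition as in Guerre, Perrigne and Vuong (2000). It then asks whether the recovered values decline with the number of bidders.

The main obstacle to this test is unobserved heterogeneity. Bidders usually know things about the object that are missing from the data. The inversion then uses the wrong bid distribution, and the number of bidders is correlated with the omitted variable. The available remedies restrict the heterogeneity; see Haile and Kitamura (2019) for a survey. Haile, Hong and Shum (2003) recover a scalar unobservable from the entry equation. Compiani, Haile and Sant'Anna (2020), the closest work to ours, relax that requirement and allow affiliated signals, but keep a scalar unobservable that enters values through a separable index. Hill and Shneyerov (2013) allow heterogeneity of any form, but need a binding reserve price and rely on the tail of the bid distribution next to it. Hendricks, Pinkse and Porter (2003) also draw on ex post values. To our knowledge, it has remained open whether variation in competition can separate the two models when the heterogeneity is unrestricted.

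This paper answers that question. Suppose first that signals are independent given everything that bidders commonly know. For an auction with bids $B_1,\dots,B_N$, define

$$
S=\frac1N\sum_{i}B_i-\frac{N-3}{2(N-1)}\cdot\frac{1}{N(N-1)}\sum_{i\ne j}|B_i-B_j|. \tag{1.1}
$$

Under private values, $S$ is unbiased for the price that the same object would fetch with two bidders, whatever the value of $N$. Under common values, its conditional mean falls with $N$. Both statements hold object by object, so they survive any mixing over unobservables. Our main result shows that nothing else in the data is needed. The joint distribution of bids, entry and an entry instrument $Z$ can be rationalized by private values if and only if $\operatorname{Cov}(S,Z)=0$. Testing for common values thus reduces to testing one covariance, at the parametric rate.

We then establish the limits of this approach. First, we characterize all weighted averages of the value quantile function that are identified under unrestricted heterogeneity. Expected revenue with fewer bidders is identified, whereas the mean value is not. Second, we allow affiliated signals. Private values still imply inequalities on the distribution of prices. However, we construct an affiliated private value model and a common value model with heterogeneity that generate identical data. Some restriction on the dependence of signals, or on the heterogeneity, is therefore necessary for a consistent test.

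Our argument uses several earlier ideas. Integrating the quasi-inverse bidding strategy against a weight that cancels the bid density is a device used by Chawla, Hartline and Nekipelov (2014) for counterfactual revenue, by Liu and Luo (2017) to compare value distributions, and by Hsu, Li, Liu and Takahashi (2026) to turn monotonicity into unconditional moment inequalities. Gimenes and Guerre (2022) link bid quantiles across auction sizes. Our step is to choose weights for which the integral has an unbiased estimator *within a single auction*. This follows the logic of unbiased estimation in Halmos (1946) and of functional differencing in Bonhomme (2012). Order statistic identities that are robust to heterogeneity are known for second-price and ascending auctions, where no inversion is needed (Athey and Haile, 2002; Coey, Larsen and Sweeney, 2019).

Our work also relates to the literature on identification with unobserved heterogeneity. Point identification in first-price auctions has relied on separability (Krasnokutskaya, 2011), monotonicity (Hu, McAdams and Shum, 2013), or finite support (Luo and Xiao, 2023). Without such structure, Armstrong (2013) bounds mean values and bidder profits, and Syrgkanis, Tamer and Ziani (2017) compute identified sets that are robust to the information structure.

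Section 2 presents the model, the rationalization result and the test. Section 3 gives examples. Section 4 characterizes the identified averages, Section 5 treats affiliated signals, and Section 6 concludes. The Appendix contains the proofs.

## 2 First-Price Auctions with Unobserved Heterogeneity

### 2.1 Pivotal Values and Rationalization Result

There are $\bar N\ge3$ risk-neutral potential bidders and no reserve price. Let $U$ collect the information that is common to bidders and hidden from the econometrician, including any entry shocks. It takes values in an arbitrary measurable space. Bidder $i$ has a signal $X_i$ and the value $v(X_i,X_{-i};U)$, where $v$ is jointly measurable. Define the *pivotal value* in an auction with $n$ bidders by

$$
w_n(t;u)=E\big[v(t,\,t,\,tX_3,\dots,tX_n,\,X_{n+1},\dots,X_{\bar N};u)\big],\qquad t\in(0,1). \tag{2.1}
$$

**Assumption 2.1.** (i) $X_1,\dots,X_{\bar N}$ are i.i.d. uniform on $(0,1)$ and independent of $(U,Z)$. (ii) For each $u$, $v(\cdot;u)$ is nonnegative and continuous on $(0,1)^{\bar N}$, strictly increasing in the own signal, and symmetric and nondecreasing in the other signals. (iii) $\int_0^1w_2(t;u)\,dt$ is finite for each $u$ and has finite expectation.

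Uniformity is a normalization, since $X_i$ can be taken to be the rank of the signal given $U$. Expression (2.1) is then a bidder's expected value when her signal and the highest signal of her $n-1$ rivals both equal $t$. The model has *private values* if $v$ does not depend on $X_{-i}$. In that case, part (iii) says that values have a finite mean. The heterogeneity may change the location, scale, shape and support of values, as well as the strength of the common component.

**Assumption 2.2.** (i) The number of participants is $N=\nu(Z,U)\in\{2,\dots,\bar N\}$, where $\nu$ is nondecreasing in its first argument. (ii) $Z$ is bounded, real-valued and independent of $U$. (iii) Participants $1,\dots,N$ know $(U,Z,N)$ and play the symmetric increasing equilibrium.

Assumption 2.2 allows $N$ to depend on $U$ in any way. It requires that entry precede the private signals, as in Levin and Smith (1994), and that $Z$ affect bids only through entry. When participation is exogenous, one takes $Z=N$. The econometrician observes $(Z,N,B_1,\dots,B_N)$.

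The equilibrium of Milgrom and Weber (1982, Theorem 14) takes the form

$$
\beta_n(t;u)=\frac{n-1}{t^{n-1}}\int_0^t w_n(s;u)s^{n-2}\,ds,
\qquad\text{so that}\qquad
w_n=\beta_n+\frac{t\,\beta_n'}{n-1}. \tag{2.2}
$$

The second expression is the quasi-inverse bidding strategy in quantile form. It cannot be computed from the data, because $\beta_n(\cdot;u)$ is the bid quantile function conditional on an unobservable. We show next that some of its integrals can be computed.

For $1\le j\le N$, let $M_j$ be the highest bid in a subset of $j$ participants, averaged over all such subsets. For $2\le k\le N$, define

$$
S_k=\frac{k(N-k)M_{k-1}-(k-1)(N-k-1)M_k}{N-1},\qquad
\mu_{k,n}(u)=k(k-1)\int_0^1t^{k-2}(1-t)\,w_n(t;u)\,dt. \tag{2.3}
$$

Because $\max\{b,b'\}=(b+b'+|b-b'|)/2$, the statistic $S_2$ equals $S$ in (1.1).

**Lemma 2.1.** *Suppose Assumptions 2.1 and 2.2 hold.*

*(a) Each $w_n(\cdot;u)$ is continuous and strictly increasing, and $w_{n+1}\le w_n$. Equality holds under private values. The inequality is strict if $v$ is strictly increasing in the other signals.*

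*(b) On the event $N\ge k$, $\;E[S_k\mid U,Z]=\mu_{k,N}(U)$.*

The weight in (2.3) is the density of the second highest of $k$ signals, and $S_N$ is the winning bid. Under private values, therefore, $S_k$ is unbiased for the price that the same object would fetch with $k$ bidders.

Define

$$
\Delta=-\operatorname{Cov}(S,Z),\qquad
\delta_n(u)=\mu_{2,n}(u)-\mu_{2,n+1}(u),\qquad
\rho_n(u)=\operatorname{Cov}\big(1\{\nu(Z,u)>n\},Z\big).
$$

The quantity $\delta_n(u)\ge0$ is the winner's curse caused by one more rival. The weight $\rho_n(u)\ge0$ measures how strongly the instrument moves entry across that margin. We say that the data are *rationalizable by private values* if some private value model satisfying Assumptions 2.1 and 2.2 generates the same distribution of $(Z,N,B_1,\dots,B_N)$.

**Theorem 2.1 (Rationalizability by Private Values).** *Suppose Assumptions 2.1 and 2.2 hold. Then:*

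*(a) $\displaystyle\Delta=E\sum_{n=2}^{\bar N-1}\rho_n(U)\delta_n(U)\ge0$ and $\displaystyle\operatorname{Cov}(N,Z)=E\sum_{n=2}^{\bar N-1}\rho_n(U)$.*

*(b) The data are rationalizable by private values if and only if $\Delta=0$.*

*(c) If $v$ is strictly increasing in the other signals and $\operatorname{Cov}(N,Z)>0$, then $\Delta>0$.*

Part (b) shows that one moment exhausts the content of the private value hypothesis within the maintained model. Part (a) gives that moment a magnitude. When $\operatorname{Cov}(N,Z)>0$, minus the instrumental variable coefficient of $S$ on $N$ is a weighted average of the $\delta_n(U)$. It is an average causal response in the sense of Angrist and Imbens (1995).

### 2.2 Proposed Test

By Theorem 2.1, the hypotheses are

$$H_0:\Delta=0\qquad\text{against}\qquad H_1:\Delta>0.$$

Suppose that we observe $L$ i.i.d. auctions. Let $\hat Y_\ell=-(S_\ell-\bar S)(Z_\ell-\bar Z)$, where bars denote sample means. Let $\hat\Delta$ and $\hat\sigma^2$ be the sample mean and variance of the $\hat Y_\ell$. The test rejects $H_0$ when

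$$\hat T=\sqrt L\,\hat\Delta/\hat\sigma>\Phi^{-1}(1-\alpha),$$

where $\Phi$ is the standard normal distribution function.

**Assumption 2.3.** For a fixed constant $C$, $|Z|\le C$, $E[S^4]\le C$, and $\sigma^2:=\operatorname{Var}\big((S-ES)(Z-EZ)\big)\ge1/C$.

**Theorem 2.2.** *Consider any sequence of models, indexed by $L$, that satisfy Assumptions 2.1–2.3 with the same $C$. Then:*

*(a) under $H_0$, the rejection probability converges to $\alpha$;*

*(b) if $\sqrt L\,\Delta_L/\sigma_L\to h\in[0,\infty]$, it converges to $\Phi\big(h-\Phi^{-1}(1-\alpha)\big)$.*

The test thus controls size uniformly over the form of the heterogeneity and has power against $L^{-1/2}$ alternatives. It is consistent against every fixed alternative that is not observationally equivalent to private values.

**Remark 2.1.** If $Z$ is independent of $U$ only given covariates $W$, Theorem 2.1 applies conditionally on $W$. The moment becomes $-E[S(Z-E[Z\mid W])]$.

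**Remark 2.2.** If the sample includes auctions with fewer than two participants, set $S=0$ for them. Under private values, $E[S\mid U,Z]=\mu_{2,2}(U)1\{N\ge2\}$ is nondecreasing in $Z$, so $\Delta\le0$. The one-sided test remains valid, but Theorem 2.1(b) no longer applies.

## 3 Examples

### 3.1 Private Values with an Unobserved Scale

Let $v=UX_i$, where $U>0$ has mean $m$ and upper support point $\bar u>m$, and let $N$ be exogenous. With $n$ bidders, bids are $(n-1)UX_i/n$. Applying the inversion of Guerre, Perrigne and Vuong (2000) to the pooled marginal bid distribution gives the mean pseudo-value

$$\frac{n-2}{n-1}E[B_i]+\frac{1}{n-1}\cdot\frac{(n-1)\bar u}{n}=\frac m2+\frac{\bar u-m}{n}.$$

This decreases in $n$ and falsely suggests a winner's curse. In contrast,

$$E[S\mid N=n]=\frac{(n-1)m}{2n}-\frac{(n-3)m}{6n}=\frac m3\qquad\text{for every }n.$$

### 3.2 Wallet Game with Heterogeneous Weights

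Let $v=a(U)+c(U)X_i+d(U)\sum_{j\ne i}X_j$, with $a\ge0$, $c>0$ and $d\ge0$. Then $w_n-w_{n+1}=d(U)(1-t)/2$, so $\delta_n(U)=d(U)/3$. The ratio $3\Delta/\operatorname{Cov}(N,Z)$ identifies the average of $d(U)$ under the weights $\sum_n\rho_n(U)$. The joint distribution of $(a,c,d)$ and the entry rule is unrestricted.

### 3.3 Data on the Top Three Bids

The proof of Theorem 2.1 uses only the positivity of the weight in (2.3). It therefore applies to $S_k$ whenever $N\ge k$ almost surely. Suppose that $N\in\{n-1,n\}$ with $n\ge3$, and take $k=n-1$. In the smaller auctions, $S_k$ is the winning bid. In the larger ones,

$$
S_{n-1}=M_{n-2}=\frac{(n-1)(n-2)B_{(1)}+2(n-2)B_{(2)}+2B_{(3)}}{n(n-1)},
$$

where $B_{(1)}\ge B_{(2)}\ge B_{(3)}$ are the top three bids. Under private values, then, removing one *bidder* lowers the expected price exactly as much as deleting two randomly chosen *bids*.

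### 3.4 Procurement Auctions and Reserve Prices

For low-bid auctions with bounded costs, subtract costs and bids from a large constant. The minus sign in (1.1) becomes a plus sign, and common values make $\operatorname{Cov}(S,Z)$ positive.

Next, suppose that there is a binding reserve price $r(U)$. Let $N$ count all who drew a signal, and record those who do not bid at $r(U)$. Under private values, the recorded bids satisfy (2.2) with $\max\{v,r\}$ in place of $w_n$. The proof of Lemma 2.1(b) is unchanged, so $\Delta=0$ and the test remains valid.

## 4 Identified Averages of Values

We now ask whether other averages of values could have been used. Fix $N\equiv n\ge2$ and consider private value models, in which $v(\cdot;U)$ is the conditional quantile function of values. For a weight $\omega$ that is continuous and integrable on $(0,1]$, let

$$\tau(\omega)=E\int_0^1\omega(t)\,v(t;U)\,dt.$$

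We call $\tau(\omega)$ *identified* if it takes the same value in any two such models that generate the same joint distribution of the $n$ bids.

**Theorem 4.1.** *The average $\tau(\omega)$ is identified if and only if*

$$\omega(t)=(1-t)q(t)+c\,t^{n-2}\ln t \tag{4.1}$$

*for a polynomial $q$ of degree at most $n-2$ and a constant $c$.*

Theorem 4.1 shows that the mean of every order statistic of the $n$ values is identified, except the highest. The mean value, which has $\omega\equiv1$, is never identified. The comparison of mean pseudo-values across auction sizes thus has no counterpart here.

The logarithmic term in (4.1) is specific to one size. Hence the averages that are identified both with $n$ bidders and with some larger number are exactly the linear combinations of $E[S_2],\dots,E[S_n]$. In particular, if two-bidder auctions are part of the comparison, the weight behind (1.1) is unique up to scale.

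## 5 Affiliated Signals

We now enlarge the null hypothesis by allowing signals to be dependent given $U$.

**Assumption 5.1.** Given $(U,Z)$, the signals have a symmetric, affiliated, positive and continuous density on $[0,1]^{\bar N}$ that does not depend on $Z$. Values are $v(X_i;U)\ge0$, where $v(\cdot;u)$ is continuous and strictly increasing on $[0,1]$.

### 5.1 Testable Implications for Prices

Let $H_z$ be the distribution function of the winning bid when $Z=z$.

**Theorem 5.1.** *Suppose Assumptions 2.2 and 5.1 hold. Let $z<z'$, suppose that $\nu(z',U)\ge n_0\ge2$ almost surely, and put $\gamma=1-1/n_0$. For every $b$ with $H_{z'}(b)>0$,*

$$
\int_0^\infty\Big[1-\Big(\frac{H_z(y)}{H_{z'}(b)}\Big)^{\gamma}\Big]_+dy\le b. \tag{5.1}
$$

*In particular, $H_z(c)\ge(1-b/c)^{1/\gamma}H_{z'}(b)$ for all $c>b$.*

Theorem 5.1 limits how far prices can fall with competition under affiliation and unrestricted heterogeneity. It uses only winning bids, so it also applies to Dutch auctions. The exponent $(n-1)/n$ in its proof is the one in the minimal winning-bid distribution of Bergemann, Brooks and Morris (2017).

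The restriction can fail under common values. Take the wallet game with $\bar N=3$ and $v=(X_1+X_2+X_3)/3$. Then $\beta_2(t)=t/3+1/6$ and $\beta_3(t)=5t/9$, so (5.1) fails for every $b\in(0,1/6)$. We do not claim that (5.1) is sharp.

### 5.2 Observational Equivalence

The next result shows that Theorem 2.1 has no analogue under the enlarged null.

**Theorem 5.2.** *Fix $n\ge2$. Let $\bar N=n+1$ and $N=n+Z$, where $Z\in\{0,1\}$ is nondegenerate. There exist two models that generate the same distribution of $(Z,N,B_1,\dots,B_N)$:*

*(a) an affiliated private value model satisfying Assumptions 2.2 and 5.1, with no unobserved heterogeneity;*

*(b) a common value model satisfying Assumptions 2.1 and 2.2, with binary $U$ and $\delta_n(U)>0$ in both states.*

Any test of level $\alpha$ for affiliated private values therefore has power at most $\alpha$ against model (b), at every sample size. The two models differ in whether bidders observe a binary state. When they do not, the effect of affiliation on their bids exactly mimics a winner's curse. The theorem also shows that the test of Section 2.2 should not be used as a test of affiliated private values.

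## 6 Conclusion

This paper shows that testing for common values in first-price auctions requires no restriction on unobserved heterogeneity, provided that signals are conditionally independent. A single covariance between an entry instrument and a statistic of the bids is zero exactly when private values can rationalize the data. With affiliated signals, private values remain refutable, but they cannot be tested consistently in general.

We have maintained symmetric, risk-neutral bidders and entry that precedes private information. The equivalence in Theorem 5.2 is proved for two adjacent auction sizes. Whether it extends to designs with more sizes is open, as is the sharp set of restrictions under affiliation.

# Appendix

## A Proofs for Theorems

**Proof of Theorem 2.1.** By Lemma 2.1(b),

$$E[S\mid U,Z]=\mu_{2,N}(U)=\mu_{2,2}(U)-\sum_{n=2}^{\bar N-1}1\{\nu(Z,U)>n\}\,\delta_n(U).$$

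Multiply by $Z-EZ$, take expectations, and use the independence of $Z$ and $U$. This gives the formula for $\Delta$. The same calculation with $N=2+\sum_n1\{N>n\}$ gives the formula for $\operatorname{Cov}(N,Z)$. We have $\delta_n\ge0$ by Lemma 2.1(a), and $\rho_n\ge0$ because it is the covariance of two nondecreasing functions of $Z$. This proves (a). Part (c) follows because in that case $\delta_n(u)>0$ for all $n$ and $u$.

*Necessity in (b).* The moment $\Delta$ depends only on the distribution of the observables. In every private value model $\delta_n\equiv0$, so $\Delta=0$.

*Sufficiency in (b).* Let $Z'$ be a copy of $Z$ that is independent of $(Z,U)$. Then

$$2\Delta=E\Big[(Z-Z')\big(\mu_{2,\nu(Z',U)}(U)-\mu_{2,\nu(Z,U)}(U)\big)\Big].$$

The integrand is nonnegative, since $\nu$ is nondecreasing in $z$ and $\mu_{2,n}$ is nonincreasing in $n$. If $\Delta=0$, it follows that $\mu_{2,\nu(Z,U)}(U)=\mu_{2,\nu(Z',U)}(U)$ almost surely.

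The functions $w_{\nu(Z,U)}(\cdot;U)$ and $w_{\nu(Z',U)}(\cdot;U)$ are continuous and pointwise ordered. They have the same integral against a positive weight, so they coincide almost surely. By Fubini's theorem, there is a $z_0$ such that

$$w_{\nu(Z,U)}(\cdot;U)=w_{\nu(z_0,U)}(\cdot;U)\quad\text{almost surely.}$$

Keep $(U,Z,\nu)$ and define the private values $\tilde v(t;u)=w_{\nu(z_0,u)}(t;u)$. They satisfy Assumption 2.1 by Lemma 2.1(a) and the bound $\tilde v\le w_2$. At the realized number of bidders, the two models have the same pivotal values almost surely. By (2.2), they have the same bids. $\square$

**Proof of Theorem 2.2.** Let $Y_\ell=-(S_\ell-ES)(Z_\ell-EZ)$, which has mean $\Delta_L$ and variance $\sigma_L^2$. By Chebyshev's inequality,

$$\hat\Delta=\bar Y+(\bar S-ES)(\bar Z-EZ)=\bar Y+O_p(1/L).$$

The fourth moments of $Y_\ell$ are uniformly bounded, and $\sigma_L^2\ge1/C$. Lyapunov's theorem therefore gives $\sqrt L(\hat\Delta-\Delta_L)/\sigma_L\Rightarrow N(0,1)$. Also, the sample variance of the $Y_\ell$ equals $\sigma_L^2+o_p(1)$, and $L^{-1}\sum_\ell(\hat Y_\ell-Y_\ell)^2=o_p(1)$. Hence $\hat\sigma/\sigma_L\to1$ in probability, and both claims follow. $\square$

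**Proof of Theorem 4.1.** *Sufficiency.* The weights $t^{k-2}(1-t)$, $k=2,\dots,n$, are covered by Lemma 2.1(b). For the remaining weight, (2.2) and Fubini's theorem give

$$E[M_{n-1}\mid U]=(n-1)\int_0^1t^{n-2}\beta_n(t;U)\,dt=-(n-1)^2\int_0^1s^{n-2}\ln s\;v(s;U)\,ds.$$

*Necessity.* Let $G$ be a distribution on $[0,\bar b]$ whose density $g$ is continuous and positive on $(0,\bar b)$. Call $G$ *admissible* if $\xi(b)=b+G(b)/((n-1)g(b))$ is strictly increasing there. The function $\xi\circ G^{-1}$ then has integral at most $2\bar b$. By (2.2), it is a private value quantile function whose equilibrium bid distribution is $G$. Write $\tau(\omega;G)$ for the corresponding average without heterogeneity. Suppose that $\tau(\omega)$ is identified.

**Step 1 (Polynomial dependence along lines).** Let $G_s$ be affine in $s$ and admissible for all $s$ in an interval. For distinct points $s_0,\dots,s_{n+1}$, let $c_j=\prod_{i\ne j}(s_j-s_i)^{-1}$. Then $\sum_jc_js_j^m=0$ for $0\le m\le n$, so $\sum_jc_jG_{s_j}^{\otimes n}=0$.

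The positive and negative parts of $(c_j)$ have the same total mass. After normalization, they are two distributions of $U$ that generate the same joint distribution of bids. Identification implies $\sum_jc_j\tau(\omega;G_{s_j})=0$. All divided differences of order $n+1$ thus vanish, and $s\mapsto\tau(\omega;G_s)$ is a polynomial of degree at most $n$.

**Step 2 (The form of the weight).** Let $G_s(b)=b+s\zeta(b)$ on $[0,1]$, where $\zeta\in C_c^\infty(0,1)$. It is admissible for small $|s|$. Put $\Omega(t)=\int_0^t\omega$ and $\psi(t)=t\omega(t)/(n-1)-\Omega(t)$. Integration by parts gives

$$
\tau(\omega;G_s)=\int_0^1\omega(G_s)\Big(b\,g_s+\frac{G_s}{n-1}\Big)db
=\Omega(1)+\int_0^1\psi(G_s(b))\,db
=\Omega(1)+\int_0^1\psi(t)\,(G_s^{-1})'(t)\,dt.
$$

The function $(G_s^{-1})'(t)$ is smooth in $(s,t)$ and equals one outside a fixed compact subset of $(0,1)$. Differentiating the last equality with an arbitrary smooth function in place of $\psi$ shows that

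$$\partial_s^{\,n+1}(G_s^{-1})'\big|_{s=0}=(-1)^{n+1}(\zeta^{n+1})^{(n+1)}.$$

Step 1 therefore gives $\int\psi\,(\zeta^{n+1})^{(n+1)}=0$ for every $\zeta$.

Given $\chi\in C_c^\infty(0,1)$, take $\zeta=\zeta_0+\epsilon\chi$ with $\zeta_0=1$ on the support of $\chi$. Differentiating at $\epsilon=0$ yields $\int\psi\,\chi^{(n+1)}=0$. Hence $\psi$ is a polynomial of degree at most $n$.

The solutions of $t\Omega'-(n-1)\Omega=(n-1)\psi$ are polynomials of degree at most $n$ plus a multiple of $t^{n-1}\ln t$. It follows that $\omega-\omega(1)t^{n-2}$ has the form (4.1). By sufficiency, $\omega(1)\,\tau(t^{n-2})$ is identified.

**Step 3 (The weight vanishes at one).** By (2.2), $\tau(t^{n-2};G)=\bar b/(n-1)$. Let $G_0(b)=2b-b^2$ on $[0,1]$, let $G_1$ be uniform on $[0,2]$, and let $G_s=(1-s)G_0+sG_1$ for $s\in[0,1]$. Each $G_s$ has a continuous nonincreasing density on its support, so it is admissible.

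The upper endpoint of $G_s$ equals $1$ at $s=0$ and $2$ for $s>0$. This is not a polynomial in $s$. By Step 1, $\tau(t^{n-2})$ is not identified, so $\omega(1)=0$. $\square$

**Proof of Theorem 5.1.** Condition on $U=u$, and let $n=\nu(z',u)$ and $Y=\max_{2\le j\le n}X_j$. Let $f_Y(\cdot\mid x)$ and $F_Y(\cdot\mid x)$ be the density and distribution function of $Y$ given $X_1=x$. We use two results of Milgrom and Weber (1982, Lemma 1 and Theorem 14). First, $f_Y(t\mid x)/F_Y(t\mid x)$ is nondecreasing in $x$. Second, with $r_n(t)=f_Y(t\mid t)/F_Y(t\mid t)$, the equilibrium bid is

$$
\beta_n(t)=\int_0^tv(s)\,d_s\exp\Big(-\int_s^tr_n\Big)\le v(t). \tag{A.1}
$$

**Step 1 (A bound given $U$).** Let $K$ be the distribution function of the highest of the $n$ signals. For $x\le t$, we have $f_Y(t\mid x)\le r_n(t)F_Y(t\mid x)$. Integrate over $x\le t$ against the density of $X_1$. By symmetry, this gives

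$$\frac{n-1}{n}K'(t)\le r_n(t)K(t).$$

Hence $\exp(-\int_s^tr_n)\le(K(s)/K(t))^\gamma$ for $s\le t$. Let $J$ be the distribution function of the highest of the $n$ values. Since $v$ is increasing and nonnegative,

$$
\beta_n(t)\ge\int_0^tv(s)\,d_s\Big(\frac{K(s)}{K(t)}\Big)^\gamma=\int_0^\infty\Big[1-\Big(\frac{J(y)}{K(t)}\Big)^\gamma\Big]_+dy.
$$

When $Z=z$, at most $n$ bidders participate, and none bids above her value. Thus $H_z(y\mid u)\ge J(y)$.

Suppose that $H_{z'}(b\mid u)>0$, and let $t$ be the largest signal with $\beta_n(t)\le b$. Then $K(t)=H_{z'}(b\mid u)$. With $\Psi(x,y)=[x-x^{1-\gamma}y^\gamma]_+$, we obtain

$$
\int_0^\infty\Psi\big(H_{z'}(b\mid u),H_z(y\mid u)\big)\,dy\le b\,H_{z'}(b\mid u). \tag{A.2}
$$

This also holds trivially when $H_{z'}(b\mid u)=0$.

**Step 2 (Averaging over $U$).** The function $\Psi$ is convex, because $x^{1-\gamma}y^\gamma$ is concave. Since $Z$ is independent of $U$, both $H_z$ and $H_{z'}$ are averages under the same distribution of $U$. By Jensen's inequality, (A.2) holds for these averages. Dividing by $H_{z'}(b)$ gives (5.1).

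Finally, the left side of (5.1) is at least $c\,[1-(H_z(c)/H_{z'}(b))^\gamma]$, which gives the last claim. $\square$

## B Proofs for Lemmas

**Proof of Lemma 2.1.** (a) Passing from $w_n$ to $w_{n+1}$ in (2.1) replaces $X_{n+1}$ by the smaller signal $tX_{n+1}$. This gives the ordering and the statements on equality and strictness. Strict monotonicity in $t$ follows from Assumption 2.1(ii).

The function $w_2$ is monotone and integrable, so it is finite on $(0,1)$. For $t\le t'<1$, the integrand in (2.1) is bounded by $v(t',t',X_3,\dots,X_{\bar N};u)$. Continuity follows by dominated convergence.

Since values may be unbounded, we also verify (2.2). Let $\tilde w(x,s)$ be the expected value given own signal $x$ and highest rival signal $s$. A bidder with signal $x$ who bids $\beta_n(t)$ earns

$$\int_0^t[\tilde w(x,s)-\tilde w(s,s)]\,d(s^{n-1}).$$

The integrand has the sign of $x-s$, so $t=x$ is optimal. Bids outside the range of $\beta_n$ do no better than the limits $t\to0$ and $t\to1$.

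(b) Fix $U=u$ and $N=n$, and drop them from the notation. We have $0\le\beta\le w\le w_2$, so bids are integrable. Since $\beta$ is also increasing, $(1-t)\beta(t)\to0$ as $t\to1$. By (2.2) and integration by parts, with vanishing boundary terms,

$$
\begin{aligned}
\int_0^1t^{k-2}(1-t)\,w\,dt
&=\int_0^1\beta\Big[t^{k-2}(1-t)-\frac{(k-1)t^{k-2}-kt^{k-1}}{n-1}\Big]dt\\
&=\frac1{n-1}\int_0^1\beta\,\big[(n-k)t^{k-2}-(n-k-1)t^{k-1}\big]dt.
\end{aligned}
$$

Given $(U,Z)$, the bids are i.i.d. with quantile function $\beta$. Therefore $E[M_j\mid U,Z]=j\int_0^1t^{j-1}\beta\,dt$. Multiplying the display by $k(k-1)$ gives the claim. $\square$

## C Construction and Proof for Theorem 5.2

We first build model (a) from a binary state that bidders do not observe. We then show that the same bids form an equilibrium under common values when bidders do observe the state. Throughout, $m\in\{n,n+1\}$ denotes the number of bidders.

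**Step 1 (The private value model).** Given the state, values are i.i.d. In state $\mathrm{hi}$, they are uniform on $[0,2]$. In state $\mathrm{lo}$, they have the distribution function

$$F(x)=1-(1-x)^{n+1},\qquad x\in[0,1],$$

with density $f$. The prior odds of $\mathrm{lo}$ against $\mathrm{hi}$ are $p>0$, which will be chosen small. Put $\phi=2f$, extended by zero to $[1,2]$, and $\lambda(x)=2F(x)/x$. On $[0,1]$, both are polynomials. They satisfy $\phi(0)=\lambda(0)$, $\lambda>\phi$ on $(0,1]$, and $\lambda\ge2$.

The joint density of values is proportional to $1+p\prod_i\phi(x_i)$, which is positive and continuous. To check affiliation, replace two value profiles by their coordinatewise maximum and minimum. This preserves the product of the two terms $\prod_i\phi(x_i)$. Because $\phi$ is nonincreasing, it also moves the two terms apart, and so weakly raises their sum. The density is therefore log-supermodular. Assumption 5.1 holds with signals $x_i/2$.

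In value units, the rate in (A.1) is

$$r_m(x)=\frac{m-1}{x}\big[1-p\,\phi\lambda^{m-2}(\lambda-\phi)\pi_m\big],\qquad \pi_m=\frac{1}{1+p\phi\lambda^{m-1}}.$$

The equilibrium bid is $\beta_m(x)=x-e_m(x)$, where

$$e_m(x)=\int_0^x\exp\Big(-\int_y^xr_m\Big)dy,\qquad \beta_m'=r_me_m.$$

Let $\eta_m=e_m\pi_m/x$ and $k_m(y)=r_m(y)-(m-1)/y$. Since $(\lambda-\phi)/y$ is a polynomial, $k_m$ is smooth in $(y,p)\in[0,1]^2$, and it vanishes at $p=0$. Moreover,

$$\eta_m(x)=\pi_m(x)\int_0^1s^{m-1}\exp\Big(-\int_{sx}^xk_m\Big)ds.$$

Hence

$$\eta_m\to1/m\quad\text{in }C^1[0,1]\quad\text{as }p\to0. \tag{C.1}$$

**Step 2 (The required pivotal values).** Now let $U$ be the state $\theta$, observed by bidders. Let the signals be i.i.d. from the distribution $F_\theta$ of that state, with density $f_\theta$; we pass to ranks where convenient. By (2.2), the equilibrium bid function is $\beta_m$ provided that the pivotal value is

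$$\xi_{m,\theta}=\beta_m+\frac{F_\theta\,\beta_m'}{(m-1)f_\theta}.$$

Substituting from Step 1 gives

$$
\xi_{m,\mathrm{hi}}(x)=x-p\,x\phi(\lambda-\phi)\lambda^{m-2}\eta_m,\qquad
\xi_{m,\mathrm{lo}}(x)=x+D\eta_m,\qquad D:=\frac Ff-x, \tag{C.2}
$$

with $\xi_{m,\mathrm{hi}}(x)=x$ on $[1,2]$. It remains to find, in each state, a valuation that satisfies Assumption 2.1 and has these pivotal values.

**Step 3 (State hi).** The difference $d=\xi_{n,\mathrm{hi}}-\xi_{n+1,\mathrm{hi}}$ equals

$$d=p\,x\phi(\lambda-\phi)\lambda^{n-2}(\lambda\eta_{n+1}-\eta_n)$$

on $[0,1]$, and it vanishes on $[1,2]$. We have $\lambda/(n+1)\ge2/(n+1)>1/n$. By (C.1), $d>0$ on $(0,1)$ for small $p$.

In ranks $t=x/2$, put $c(t)=2d(2t)/(1-t)\ge0$ and

$$v(t_1,t_{-1};\mathrm{hi})=\xi_{n+1,\mathrm{hi}}(2t_1)+c(t_1)\Big[\sum_{j\ne1}t_j-\frac{n+1}{2}t_1\Big].$$

At the pivotal event with own rank $t$, the bracket has mean $0$ with $n+1$ bidders and mean $(1-t)/2$ with $n$ bidders. The pivotal values are thus those in (C.2).

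The valuation is symmetric and nondecreasing in $t_{-1}$. The functions $\xi_{n+1,\mathrm{hi}}(2t)-2t$ and $c(t)$ vanish at $t=0$ and have Lipschitz constants $O(p)$. For small $p$, the valuation is therefore bounded, nonnegative and strictly increasing in $t_1$.

**Step 4 (State lo).** Put $\kappa=n/(n+1)$. Direct differentiation gives $D'=\kappa F/(1-F)$, which is increasing. Since $D(0)=0$, we have $0\le D\le D'$. Also, $F\le(n+1)x$ implies $F(1-F)\le xf$, and so

$$Df=F-xf\le F^2. \tag{C.3}$$

Let $\epsilon=\eta_n-\eta_{n+1}$, and now write $d=\xi_{n,\mathrm{lo}}-\xi_{n+1,\mathrm{lo}}=D\epsilon$. For small $p$, (C.1) gives $\epsilon>|\epsilon'|$. Hence $d>0$ and $d'\ge D'(\epsilon-|\epsilon'|)\ge0$ on $(0,1)$. Define

$$
A(x)=(n-1)\int_0^x\frac{d(y)f(y)}{F(y)(1-F(y))}\,dy,\qquad
h=A+\frac{d}{1-F},\qquad
v_0=\xi_{n+1,\mathrm{lo}}-A.
$$

The integral is finite for $x<1$ by (C.3), and $h$ is nonnegative and nondecreasing. Using (C.3) again,

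$$v_0'\ge1+D'\Big[\eta_{n+1}-|\eta_{n+1}'|-\frac{(n-1)\epsilon}{\kappa}\Big].$$

As $p\to0$, the bracket converges uniformly to

$$\frac1{n+1}-\frac{n-1}{n^2}=\frac1{n^2(n+1)}>0.$$

For small $p$, then, $v_0$ is strictly increasing, with $v_0(0)=0$.

Let $y_2$ be the second highest of the $n$ rival signals, and set

$$v(x_1,x_{-1};\mathrm{lo})=v_0(x_1)+h\big(\min\{x_1,y_2\}\big).$$

This satisfies Assumption 2.1(ii). By construction, $(F^{n-1}A)'=h\,(F^{n-1})'$. Thus $A(x)$ is the mean of $h$ at the highest of $n-1$ signals, given that all of them are below $x$. With $n+1$ bidders, the pivotal value is therefore $v_0+A=\xi_{n+1,\mathrm{lo}}$.

With $n$ bidders, the remaining signal exceeds $x$ with probability $1-F(x)$, and in that case $y_2=x$. The pivotal value is

$$v_0+A+(1-F)(h-A)=\xi_{n+1,\mathrm{lo}}+d=\xi_{n,\mathrm{lo}}.$$

The same argument gives

$$w_2=v_0+A+(1-F^{n-1})(h-A)\le\xi_{n+1,\mathrm{lo}}+(n-1)d.$$

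This is integrable against $f$, because $\int_0^1Df\,dx\le1$ by (C.3). So Assumption 2.1(iii) holds, although the valuation is unbounded.

**Step 5 (Equivalence).** Fix $p>0$ small enough for Steps 3 and 4. In both models, the state has the same distribution and is independent of $Z$. Given the state and $N=m$, the bids in both models are i.i.d. copies of $\beta_m(X)$ with $X\sim F_\theta$. The distributions of the observables therefore coincide. In model (b), $d\ge0$ in both states and $d>0$ on $(0,1)$, so $\delta_n(U)>0$ in both states. $\square$
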